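\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{A Classical Action for Closed String Field Theory\\ with Backreacting D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bosonic closed string field and dynamical D-branes admit a classical gauge invariant action which includes the backreaction to all orders in the string coupling $g$. The sphere and disk vertices of open-closed string field theory violate the classical master equation at order $g^2$, and the known remedy is to include open string loops. For any number of coincident flat D$p$-branes with $2\le p\le25$, $p\ne23$, we show that the violation can instead be cancelled at every order by interactions localized on the branes. This follows from a vanishing theorem for the BRST cohomology of such interactions, with all mass levels included. The resulting field equations are unobstructed. For $p\le22$ we obtain a backreacted static brane and a backreacted rolling tachyon. The action is defined at Euclidean momenta, and all expansions are formal power series.
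\end{abstract}

\section{Introduction}

A D-brane has two roles in string theory. It carries open strings, and it is a source of closed strings. The second role is described by the boundary state $B$ \cite{CLNY}, which enters the linearized closed string field equation as
\begin{equation}
 Q\Phi+gB=0 .
 \label{linear}
\end{equation}
The brane in this equation is rigid. To describe its recoil or its decay, one has to let the field $\Phi$ act back on the source.

Asakawa, Kobayashi and Matsuura \cite{AKM} studied this problem in classical closed string field theory (SFT). They found that a source $J$ must obey a covariant conservation law,
\begin{equation}
 Q_\Phi J=0 ,
 \label{constraint}
\end{equation}
where $Q_\Phi$ is the BRST operator in the background $\Phi$, and that the boundary state has to be corrected to satisfy it. They derived a recursion for the corrections and attributed them to open string excitations. They also expected \eqref{constraint} to follow from the gauge symmetry of an action for the complete system. The existence of that action and the solvability of the recursion were left open. The action is needed, because \eqref{constraint} does not determine the source: any $\Phi$ gives a solution if $J$ is defined by the field equation.

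The natural starting point is Zwiebach's open-closed SFT \cite{Z97,SZ}. Its sphere and disk vertices describe a probe brane in a closed string background \cite{KS,MV}. Once the brane sources closed strings, two disks can be sewn into an annulus, and the classical Batalin--Vilkovisky (BV) master equation fails. Maccaferri and Vo\v{s}mera \cite{MV} examined the truncations of this theory and concluded that open strings must be quantum when closed strings are dynamical. Accordingly, Maccaferri, Ruffino and Vo\v{s}mera \cite{MRV} treat the backreaction by keeping all planar open string loops. Their construction assumes that the open string cohomology does not propagate in the internal lines, and that the resulting field equation has a regular solution.

The purpose of this article is to show that a classical theory exists nevertheless. We keep the sphere action $S_0$ and the disk action $S_1$ unchanged, and prove that there are interactions $S_2,S_3,\dots$, localized on the branes, such that
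\begin{equation}
 S=S_0(\Phi)+gS_1(\Phi,\Psi)+\sum_{n\ge2}g^nS_n(\Phi,\Psi)
 \label{action}
\end{equation}
solves the classical master equation. Here $\Psi$ is the open string field. The new terms are not required to be integrals over moduli spaces, which is how they avoid the argument of \cite{MV}. The action determines the source $J$ as a functional of $\Phi$ and $\Psi$, and \eqref{constraint} follows from a Noether identity. We then prove that the coupled equations can be solved to all orders.

We use the obstruction theory of the master equation \cite{BH}. The reduction of the obstruction to Lie algebra cohomology follows the pattern of the classification of gravitational anomalies in field theory \cite{BDK,BBH}. Here it is carried out for a brane coupled to a bulk, with nonlocal vertices and infinitely many fields. Costello and Li \cite{CL} applied obstruction theory to open-closed topological strings. In their case the closed string exchange cancels a true one-loop anomaly of the open strings, so the vanishing that we find is not automatic. We also use the BRST cohomology with polynomial coefficients of Astashkevich and Belopolsky \cite{AB}, whose relevance to the removal of tadpoles was pointed out in \cite{BZ}.

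In \S2 we review the sphere and disk actions and define localized interactions. In \S3 we derive the obstruction, prove that it vanishes, and solve the field equations. In \S4 we discuss the limits of the result. Appendix A concerns the convergence of the vertices, and Appendices B--D prove three lemmas used in \S3.

\section{Review of Open-Closed String Field Theory}

We set $\alpha'=2$ and use Euclidean signature. A stack of $N\ge1$ D$p$-branes fills the first factor of $\R^{26}=\R^q\times\R^{q'}$, where $q=p+1$. Indices along and across the branes are $\alpha$ and $i$. Throughout we assume
\begin{equation}
 q\ge3,\qquad q'\ne2,
 \label{range}
\end{equation}
that is, $2\le p\le25$ and $p\ne23$.

The closed string field is annihilated by $b_0^-$ and $L_0^-$ \cite{Z93}. Up to a rescaling by $g$, the field of \cite{AKM} is $c_0^-\Phi$. The open string field is an $N\times N$ matrix. The \emph{degree} of a state is its world-sheet ghost number minus two for closed strings, and minus one for open strings. Classical fields have degree zero. The coefficient of a state of degree $j$ has BV ghost number $-j$, and ``ghost number'' will refer to this grading. On states of level $\ell$ and momentum $k$,
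\begin{equation}
 \{Q,b_0^+\}=k^2+2(\ell-1)\quad\text{(closed)},\qquad
 \{Q,b_0\}=2k^2+\ell-1\quad\text{(open)}.
 \label{L0}
\end{equation}

The sphere and disk actions are
\begin{align}
 S_0&=\tfrac12\langle\Phi,Q\Phi\rangle+\sum_{r\ge2}\frac1{(r+1)!}\langle\Phi,[\Phi^r]\rangle,\\
 S_1&=\langle\Phi,B\rangle+\tfrac12\langle\Psi,Q\Psi\rangle+\langle\Psi,f\Phi\rangle+\cdots .
\end{align}
The brackets $\langle\,,\rangle$ are the usual BPZ pairings, with $c_0^-$ included for closed strings. The state $B$ is the boundary state with a stub, $f$ is the closed-to-open transition, and the dots stand for all other disk vertices. We take vertices whose integration regions are compact, which have a stub on every leg, and which are symmetric under reversal of orientation. The hyperbolic vertices \cite{Cho} with stubs are an example.

Let $(\,,)_c$ and $(\,,)_o$ be the closed and open antibrackets. The sphere and disk parts of the master equation of \cite{Z97} are (see also \cite{MV,SZ})
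\begin{equation}
 (S_0,S_0)_c=0,\qquad 2(S_0,S_1)_c+(S_1,S_1)_o=0 .
 \label{probe}
\end{equation}
They imply that the BRST transformation of the probe system,
\begin{equation}
 s=(S_0,\,\cdot\,)_c+(S_1,\,\cdot\,)_o ,
\end{equation}
is nilpotent. We write $s=s^{(0)}+s^{(1)}+\cdots$, where $s^{(j)}$ adds $j$ legs to a functional. The linear part $s^{(0)}$ is the transpose of
\begin{equation}
 \cQ(\Phi,\Psi)=(Q\Phi,\;Q\Psi+f\Phi).
\end{equation}

Next we specify the allowed functionals. Give each level the norm for which the occupation number basis is orthonormal. Let $E=E_c\oplus E_o$ be the space of linear functionals of $\Phi$ and $\Psi$ whose kernels are Schwartz functions of the momentum, with every Schwartz seminorm of order $e^{-a\sqrt\ell}$ for all $a>0$. The number of states grows at most like $e^{{\rm const}\sqrt\ell}$, so $E$ is a nuclear Fr\'echet space. String fields take values in its continuous dual $\cH=\cH_c\oplus\cH_o$. Their components are tempered distributions. Let
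\begin{equation}
 \cO=\prod_{r\ge1}{\rm Sym}^rE ,
\end{equation}
where symmetric powers are graded and completed. An $r$-leg kernel in $\cO$ is a Schwartz function of all $r$ momenta and has the above decay in all $r$ levels.

We call a functional \emph{localized} if its kernels are those of an element of $\cO$ multiplied by $\delta^q(P)$, where $P_\alpha$ is the total momentum along the branes. The space of localized functionals is denoted by $\cL$. In position space their kernels are invariant under translations along the branes. They fall faster than any power of the separations between the legs and of the distance from the branes.

Appendix A shows that the interactions in $S_1$ are localized, and that those in $S_0$ have the same form with a 26-dimensional delta function. An antibracket contracts one leg of two such kernels, and the level sum and momentum integral converge absolutely. Also, $Q$ is polynomially bounded in $k$ and $\ell$. It follows that $s$ acts on $\cO$ and on $\cL$, and that $\cL$ is closed under both antibrackets. Field-independent terms are always dropped.

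Finally, the actions and antibrackets are invariant under the compact group $G$ generated by $O(q)$, $O(q')$, $SU(N)$ and the world-sheet parity $\Omega$. Its identity component is
\begin{equation}
 G_0=SO(q)\times SO(q')\times SU(N).
\end{equation}
We write $\mathsf R\in O(q)$ for the reflection of one world-volume coordinate. Under $\Omega$ the metric is even. The two-form, the overall $U(1)$ gauge field and their gauge parameters are odd. We work over $\C$. A reality condition obeyed by $S_0$ and $S_1$ can be imposed on each $S_n$ below by averaging, since the equation for $S_n$ is linear.

\section{Dynamical Source in Closed String Field Theory}

\subsection{Constraint on the Action of the Source}

The open string kinetic term in \eqref{action} carries a factor $g$. The total antibracket and the classical master equation are therefore
\begin{equation}
 (\,,)=(\,,)_c+g^{-1}(\,,)_o,\qquad (S,S)=0 .
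 \label{master}
\end{equation}
At orders $g^0$ and $g^1$ this is \eqref{probe}. At order $g^n$ with $n\ge2$ it reads
\begin{equation}
 sS_n=-A_n,\qquad
 A_n=\frac12\sum_{j=1}^{n-1}(S_j,S_{n-j})_c+\frac12\sum_{j=2}^{n-1}(S_j,S_{n+1-j})_o .
 \label{recursion}
\end{equation}
The first term, $A_2=\frac12(S_1,S_1)_c$, is the annulus mentioned in the introduction.

Suppose that $G$-invariant $S_2,\dots,S_{n-1}\in\cL$ have been found, and let $S'$ be the action truncated there. Then $\frac12(S',S')=g^nA_n+O(g^{n+1})$ and $(S',\cdot\,)=s+O(g)$. The Jacobi identity $(S',(S',S'))=0$ gives
\begin{equation}
 sA_n=0 .
\end{equation}
Thus $A_n$ is a localized $G$-invariant cocycle of ghost number one, and the construction continues if it is exact. Our main result is that this always happens.

\begin{theorem}\label{main}
Under the assumption \eqref{range}, every $G$-invariant $s$-closed element of $\cL$ of ghost number one is the $s$-variation of a $G$-invariant element of $\cL$. Consequently there are $G$-invariant $S_2,S_3,\ldots\in\cL$ of ghost number zero for which \eqref{action} solves the classical master equation. Any such solution up to a finite order in $g$ extends to all orders.
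\end{theorem}

\subsection{Absence of the Obstruction}

We need three facts about the probe system. They involve the Lie algebra of unbroken symmetries,
\begin{equation}
 \fg=\fk\ltimes V,\qquad \fk=so(q)\oplus so(q')\oplus su(N),
\end{equation}
where $V$ consists of the translations along the branes. By \eqref{range}, $\fk$ is semisimple and $[\fg,\fg]=\fg$.

\begin{lemma}\label{free}
The operator $s^{(0)}$ on $E$ has closed range. Its cohomology $H^j(E)$ vanishes unless $j=0,1$, and $H^1(E)\cong\fg^*$.
\end{lemma}

We put $M=H^0(E)$. This is the space of gauge invariant linear observables of the free theory, taken on shell. Since the range is closed, $H^j(\cH,\cQ)$ is the continuous dual of $H^{-j}(E)$. In particular,
\begin{equation}
 H^{-1}(\cH)\cong\fg,\qquad H^1(\cH)=0 .
 \label{HH}
\end{equation}
The two-string products make $H^{-1}(\cH)$ a Lie algebra acting on $H^0(\cH)$.

\begin{lemma}\label{lie}
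This Lie algebra is $\fg$, and it acts on $H^0(\cH)$ by the ordinary translations, rotations and Chan--Paton transformations.
\end{lemma}

Let $\cP_r={\rm Sym}^rM$. The Lie algebra cohomology $H^m(V,\cP_r)$ describes closed gauge invariant $m$-forms on the branes, of order $r$ in the fields, modulo exact ones.

\begin{lemma}\label{forms}
Let $m\le q-2$ and $r\ge0$, and consider nonzero $G_0$-invariant classes in $H^m(V,\cP_r)$.
\begin{enumerate}
\item[(i)] An $\mathsf R$-even class can occur only if $m\ne1,2$.
\item[(ii)] An $\mathsf R$-odd class can occur only if $m=q-3$ or $m=q-2$, and it is $\Omega$-odd.
\end{enumerate}
\end{lemma}

The lemmas are proved in Appendices B, C and D. We now derive Theorem \ref{main} from them.

\paragraph{Step 1: from functionals to forms.}
Let $\Lambda$ be the exterior algebra on the $dx^\alpha$, and define $d=dx^\alpha P_\alpha$ on $\Lambda\otimes\cO$. It anticommutes with $s$. For each kernel we can use the $P_\alpha$ as $q$ of the momentum coordinates. Multiplication by a coordinate is injective on Schwartz functions, and its image consists of the functions which vanish where the coordinate does. Applying this to $P_1,\dots,P_q$ in turn shows that $d$ has cohomology only in form degree $q$. That cohomology is obtained by restricting the kernels to $P=0$, so it is $\cL$. Hence
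\begin{equation}
 H^1(\cL,s)\cong H^{q+1}(\Lambda\otimes\cO,\;s+d),
 \label{descent}
\end{equation}
where the total degree is ghost number plus form degree.

A $G$-invariant class on the left corresponds to a class on the right which transforms like $dx^1\cdots dx^q$. It is $G_0$-invariant, $\mathsf R$-odd and $\Omega$-even. We call classes with these three properties \emph{admissible}. Averaging over a compact group commutes with all our differentials, so we may restrict to admissible elements at every stage.

\paragraph{Step 2: reduction to Lie algebra cohomology.}
Assign to a term the weight (number of legs) $+$ (form degree). The operator $s^{(0)}$ preserves the weight, $s^{(1)}+d$ raises it by one, and the rest of $s$ raises it by more.

The completed tensor product with a nuclear Fr\'echet space preserves short exact sequences of Fr\'echet spaces \cite{Gro}. The K\"unneth formula therefore holds for complexes with closed range. By Lemma \ref{free}, the cohomology of $s^{(0)}$ on $\Lambda\otimes\cO$ is
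\begin{equation}
 \prod_{r\ge0}\ \Lambda\otimes{\textstyle\bigwedge}\fg^*\otimes\cP_r ,
 \label{E1}
\end{equation}
with the field-independent forms omitted. These forms are a direct summand for the differential below, so we may keep them when proving a vanishing statement.

By ghost number, the derivation induced by $s^{(1)}$ maps $\fg^*$ to $\bigwedge^2\fg^*$ and $M$ to $\fg^*\otimes M$. By Lemma \ref{lie} it is the Chevalley--Eilenberg differential $\delta$ of $\fg$.

It suffices to show that $\delta+d$ has no admissible cohomology on \eqref{E1} in degree $q+1$. To see this, let $x$ be an admissible cocycle whose lowest term $x_w$ has weight $w$. The class of $x_w$ in \eqref{E1} is closed under $\delta+d$. If it is exact, then
\begin{equation}
 x_w=(s^{(1)}+d)y_{w-1}+s^{(0)}y_w,\qquad s^{(0)}y_{w-1}=0 .
\end{equation}
Subtracting $(s+d)(y_{w-1}+y_w)$ from $x$ leaves a cocycle which starts at weight $w+1$. Iteration gives a primitive of $x$, with finitely many contributions at each weight.

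\paragraph{Step 3: removing $d$.}
Let $\iota_\alpha$ be contraction with a translation generator in $\fg$. Cartan's formula gives $P_\alpha=\{\delta,\iota_\alpha\}$, and $P_\alpha$ commutes with $\iota_\beta$. With $u=dx^\alpha\iota_\alpha$ we therefore have
\begin{equation}
 \delta+d=e^{u}\,\delta\,e^{-u}.
\end{equation}
The operator $u$ commutes with $G$, so the cohomology is $\Lambda\otimes H(\fg,\cP_r)$ as a representation of $G$.

Admissible cochains involve only those vectors of $\cP_r$ which lie in finite-dimensional representations of $G$. We restrict to these vectors, which form a $\fg$-module. Since $\fk\subset\fg$, the group $G_0$ acts trivially on $H(\fg,\cP_r)$. The $G_0$-invariants of $\Lambda$ are spanned by $1$ and $dx^1\cdots dx^q$. Two kinds of $\Omega$-even classes remain to be excluded:
\begin{enumerate}
\item[(a)] $\mathsf R$-even classes in $H^1(\fg,\cP_r)$;
\item[(b)] $\mathsf R$-odd classes in $H^{q+1}(\fg,\cP_r)$.
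\end{enumerate}

\paragraph{Step 4: counting degrees.}
By the Hochschild--Serre spectral sequence \cite{HS} and the semisimplicity of $\fk$, the group $H^j(\fg,\cP_r)$ has a filtration whose quotients are subquotients of
\begin{equation}
 H^a(\fk)\otimes H^m(V,\cP_r)^{G_0},\qquad a+m=j,\quad 0\le m\le q .
 \label{HSeq}
\end{equation}
We use the following standard facts \cite{GHV}. The ring $H(\fk)$ is an exterior algebra on generators of odd degree at least three, so it vanishes in degrees $1$, $2$ and $4$. The generators can be chosen $\mathsf R$-even, with one exception when $q$ is even. The exception is the generator of degree $q-1$ associated with the Pfaffian of $so(q)$, which is $\mathsf R$-odd. Moreover $H^3(\fk)$ is $\Omega$-even, because $\Omega$ fixes the rotations and preserves the cocycle ${\rm tr}\,t_1[t_2,t_3]$ of $su(N)$.

In case (a) we must have $a=0$ and $m=1\le q-2$. This is excluded by Lemma \ref{forms}(i).

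In case (b), $m\le q$ forces $a\ge1$. Hence $a\ge3$ and $m\le q-2$, and Lemma \ref{forms} applies. Suppose first that the second factor of \eqref{HSeq} is $\mathsf R$-odd. Then it is $\Omega$-odd and $a$ is $3$ or $4$. Only $a=3$ is possible, and the product is then $\Omega$-odd.

Suppose instead that the second factor is $\mathsf R$-even. The first factor must then contain the Pfaffian generator. The remaining generators have a total degree $a'$ with $a'+m=2$. This forces $a'=0$ and $m=2$, which is excluded by Lemma \ref{forms}(i).

There is thus no admissible class in \eqref{descent}. This proves the first statement of Theorem \ref{main}, and the others follow from \eqref{recursion} by induction. \qed

\subsection{D-brane as a Source}

Let $\chi=(\Phi,\Psi)$ have degree zero. The components $\cE=(\cE_c,\cE_o)$ of the vector field $(S,\cdot\,)$ give the equations of motion
\begin{align}
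 \cE_c&\equiv Q\Phi+\sum_{r\ge2}\frac1{r!}[\Phi^r]+J(\Phi,\Psi)=0,
 & J&=\sum_{n\ge1}g^n\frac{\delta S_n}{\delta\Phi},
 \label{eomc}\\
 \cE_o&\equiv\sum_{n\ge1}g^{n-1}\frac{\delta S_n}{\delta\Psi}=0 .
 \label{eomo}
\end{align}
The source starts with $gB$, as in \eqref{linear}. Each of its terms falls faster than any power away from the branes, because the $S_n$ are localized.

The master equation makes this vector field nilpotent:
\begin{equation}
 \cE'(\chi)\,\cE(\chi)=0 ,
 \label{bianchi}
\end{equation}
where the prime is the derivative with respect to $\chi$. Put $Q_\Phi=Q+\sum_{r\ge1}[\Phi^r,\,\cdot\,]/r!$. The first equation of \eqref{probe} gives $Q_\Phi(\cE_c-J)=0$. Subtracting this from the closed string component of \eqref{bianchi}, we obtain the off-shell identity
\begin{equation}
 Q_\Phi J=-\frac{\delta J}{\delta\Phi}\,\cE_c-\frac{\delta J}{\delta\Psi}\,\cE_o .
 \label{noether}
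\end{equation}
So the conservation law \eqref{constraint} follows from gauge invariance, as anticipated in \cite{AKM}. At leading order in $g$, in a background which solves the source-free equation, it is implied by the open string equation alone.

The action is not unique. Given the lower orders, $S_n$ is fixed by \eqref{recursion} up to a $G$-invariant cocycle of ghost number zero. A coboundary can be removed by a canonical transformation. A nontrivial class is a gauge invariant interaction on the branes, added at order $g^n$. By Theorem \ref{main}, no choice of these interactions is ruled out at a higher order.

\subsection{Perturbative Expansions}

We now solve \eqref{eomc} and \eqref{eomo}. All interaction kernels are Schwartz functions of the incoming momenta, so every product in $\cE$ is defined on the whole of $\cH$. In particular, long-range or growing fields cause no divergence at any finite order.

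\begin{theorem}\label{solutions}
Let $S$ be any action given by Theorem \ref{main}.
\begin{enumerate}
\item[(i)] Every degree zero solution $\chi_{0,1}\in\cH$ of $\cQ\chi_{0,1}=0$ extends to a solution
\begin{equation}
 \chi=\sum_{n+j\ge1}g^n\epsilon^j\chi_{n,j},\qquad \chi_{n,j}\in\cH .
 \label{series}
\end{equation}
Every series solution of this form of the probe equations ($g=0$) extends to all orders in $g$.
\item[(ii)] For $p\le22$ there is a solution with $\epsilon=0$ which is invariant under $G$ and under translations along the branes.
\item[(iii)] For $p\le22$, let $\tau$ be one world-volume coordinate. The solution in (ii) extends to a solution with $\chi_{0,1}=(0,\,c\,e^{iX^\tau/\sqrt2})$ in which $\chi_{n,j}$ is $e^{ij\tau/\sqrt2}$ times a polynomial in $\tau$, and is independent of the other world-volume coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cE(\chi)$ vanishes below total order $w$ in $(g,\epsilon)$. Since $\cE'(\chi)=\cQ+O(g,\epsilon)$, the identity \eqref{bianchi} shows that the coefficient of each $g^n\epsilon^j$ with $n+j=w$ is $\cQ$-closed. It has degree one, so by \eqref{HH} it equals $\cQ\eta$ for some $\eta$. Subtracting $g^n\epsilon^j\eta$ from $\chi$ removes it and otherwise changes only higher orders. If the probe equations already hold, only terms with $n\ge1$ need correction. This proves (i).

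For (ii) and (iii) we run the same induction within the stated classes of fields. The products respect these classes by symmetry. It is enough to check that, within each class, the closed and open complexes have no cohomology in degree one.

In (ii) the closed string field depends on $\R^{q'}$ only. The $O(q)$-invariant massless states form the massless complex in $q'$ dimensions, together with one scalar, the trace $h_{\alpha\alpha}$. Since $q'\ge3$, Appendix B applies to this complex and to the other levels. The open string field has zero momentum, so by \eqref{L0} only $\ell=1$ contributes. The cohomology in degree one is spanned by the states $c_0c_1\alpha_{-1}^\mu|0\rangle$ with Chan--Paton factors, and contains no $G$-invariant vector.

In (iii), let $j\ge1$. The momentum along $\tau$ is $j/\sqrt2$ plus an operator which lowers the polynomial degree. The right-hand sides of \eqref{L0} are therefore invertible for $\ell\ge1$. For $\ell=0$ the complexes have two terms, in degrees zero and one, and we need these right-hand sides to be surjective. For the open string we have a nonzero differential operator with constant coefficients, which is surjective on polynomials in $\tau$. For the closed string we solve downwards in the polynomial degree. At each step we use that multiplication by the nonzero polynomial $k_\perp^2+j^2/2-2$ is surjective on tempered distributions \cite{Hor}.
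\end{proof}

Part (ii) solves, to all orders and with a localized source, the problem for which the recursion of \cite{AKM} was set up. In part (iii) every coefficient is an entire function of $\tau$, so we may put $i\tau=t$. The result is a series in $g$ and $\epsilon e^{t/\sqrt2}$ whose coefficients are polynomials in $t$. It describes the exponential rolling tachyon \cite{Sen} together with the closed string field that it generates and the reaction of that field on the branes.

\section{Conclusion and Discussion}

We have shown that, for flat bosonic D$p$-branes with $2\le p\le25$ and $p\ne23$, the sphere and disk actions can be completed to a solution of the classical master equation by localized interactions. Gauge invariance therefore does not force open strings to be quantum when closed strings are dynamical. The completed action supplies a source obeying the conservation law of \cite{AKM}, and its field equations have no perturbative obstruction.

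The terms $S_n$ with $n\ge2$ are obtained from an existence proof and are not unique. They do not reproduce the loops of massless open strings, which are not localized. The classical theory is therefore different from the planar theory of \cite{MRV}. Fixing its gauge invariant interactions would require a matching condition.

Our kernels are smooth at Euclidean momenta. This is enough for real exponential and polynomial time dependence, but we have not shown that they continue to general real energies. We also make no claim about the convergence of \eqref{series}. In particular, Theorem \ref{solutions}(iii) is an early-time expansion and does not determine the end point of the decay.

The cases $p=0,1,23$ remain open. There $[\fg,\fg]\ne\fg$, and an abelian ghost multiplied by an invariant density is a candidate obstruction which our argument does not exclude. For the superstring the reflection $\mathsf R$ is not available in the same form, so Step 4 would have to be reconsidered.

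\appendix

\section{Convergence of the String Vertices}

Consider a surface belonging to a vertex, with its coordinate disks removed, and shorten its stubs by one half. In the Schr\"odinger representation the matter part of the surface state is proportional to $\exp[-\frac12(X,\mathcal DX)]$. The exponent is minus the action of the harmonic function with values $X$ on the legs and with the brane boundary conditions on the world-sheet boundary.

The form $\mathcal D$ is nonnegative. It vanishes only on common translations of all the legs, in 26 directions for a sphere and in $q$ directions for a disk. The local coordinates extend analytically across the remaining stubs. Hence $\mathcal D$ differs from the form of the oscillator vacuum by a matrix whose entries decay exponentially in the mode numbers. After the common translations are removed, the state is thus a normalizable Gaussian. Its Fourier transform in the center-of-mass positions is the momentum delta function times a Fock-space valued function, all of whose derivatives have Gaussian decay.

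The ghost part is the exponential of a fermion bilinear with exponentially decaying coefficients, together with finitely many linear insertions of the same kind. These include the antighosts. It also has finite norm and is independent of the momenta.

Restoring the stubs supplies a factor which decays exponentially in the level of each leg. All bounds are uniform on compact families of surfaces. The integrated vertices therefore have the form stated in \S2. The same holds for the homotopies used below, which are also integrals over compact families.

\section{Cohomology of the Free Theory}

We prove Lemma \ref{free}, first for $E_c$ and $E_o$ separately and then with the mixing $f$ included.

\paragraph{Massive and tachyon levels.}
For $\ell\ge2$, division by the right-hand side of \eqref{L0} gives a continuous contracting homotopy. For $\ell=0$ the complex has two terms, of ghost numbers $-1$ and $0$. Its differential is multiplication by $k^2-2$ or $2k^2-1$. This is injective, and its range is the closed subspace of functions which vanish on the corresponding sphere.

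\paragraph{Massless level.}
The complex is $\cS(\R^D)\otimes W$, where $\cS$ denotes Schwartz functions, $W$ is finite-dimensional and the differential is polynomial in $k$. We use the following observation.

\medskip\noindent
$(*)$ \emph{If a power of $k^2$ has a polynomial null-homotopy on such a complex, then Taylor expansion $\cS\otimes W\to\C[[k]]\otimes W$ induces an isomorphism on cohomology, and the differential has closed range.}
\medskip

Indeed, Taylor expansion is surjective by Borel's lemma. Its kernel consists of functions vanishing to infinite order at $k=0$. These can be divided by $k^2$, so the kernel is acyclic. Now $\C[[k]]\otimes W$ is the algebraic dual of the complex of string fields polynomial in $x$. A cocycle is therefore exact if and only if it vanishes on all closed polynomial fields, which is a closed condition.

By \eqref{L0}, $(*)$ applies. It remains to find the cohomology of polynomial fields, which for the closed string in $D=26$ is the computation of \cite{AB}. We give an argument valid for all $D\ge3$.

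Remove the auxiliary fields and the fields which can be gauged away algebraically, together with their partners. The closed complex then becomes the sum of the BV complexes of linearized gravity, a two-form and a scalar (see Appendix B of \cite{AKM}). The open complex becomes a sum of Maxwell and scalar complexes. These have no cohomology in positive degree, for the following reasons.
\begin{itemize}
\item The Laplacian $\Delta$ is surjective on polynomials. This covers the scalars.
\item A conserved one-form or two-form current is $d^\dagger K$ by the Poincar\'e lemma. Writing $K=(dd^\dagger+d^\dagger d)U$ shows that it equals $d^\dagger d(d^\dagger U)$. Exactness in the higher degrees is the Poincar\'e lemma for $d^\dagger$.
\item Applying the Poincar\'e lemma twice, a conserved symmetric tensor is $T^{\mu\nu}=\partial_\rho\partial_\sigma K^{\mu\rho\nu\sigma}$, where $K$ is antisymmetric in each pair and symmetric under their exchange. Choose $U$ with the same symmetries and $\Delta U=K$. Then $\bar h^{\mu\nu}=-2\partial_\rho\partial_\sigma U^{\mu\rho\nu\sigma}$ is conserved. It is the trace reverse of a metric perturbation whose linearized Einstein tensor is $-\frac12\Delta\bar h=T$. In degree two, every vector is the divergence of a diagonal tensor.
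\end{itemize}
In negative degree the cohomology consists of gauge parameters which leave the fields unchanged, modulo trivial ones. For the closed string these are the Killing vectors in degree $-1$ and the identity operator in degree $-2$. The latter is the constant gauge-for-gauge parameter of the two-form. For the open string they are the constant matrices $u(N)$ in degree $-1$.

Thus $E_c$ and $E_o$ have closed range, and outside ghost number zero their only cohomology is
\begin{equation}
 H^1(E_c)=iso(26)^*,\qquad H^2(E_c)=\C,\qquad H^1(E_o)=u(N)^* .
 \label{separate}
\end{equation}

\paragraph{The mixing.}
A Killing vector $\xi$ is represented by the operator
\begin{equation}
 \Lambda_\xi=\xi_\mu(X)\,(c\,\partial X^\mu-\bar c\,\bar\partial X^\mu).
\end{equation}
It is BRST closed and is annihilated by $b_n$ and $\bar b_n$ for $n\ge0$, so it does not depend on a local coordinate. When its position is varied, the antighost insertions turn it into the Noether current
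\begin{equation}
 j_\xi=\xi_\mu(X)\,(\partial X^\mu dz-\bar\partial X^\mu d\bar z).
\end{equation}
The contraction with the mirror image vanishes, because $\partial_\mu\xi_\nu$ is antisymmetric and the reflection matrix of the brane is symmetric. Both operators are therefore regular at the world-sheet boundary, where
\begin{equation}
 \Lambda_\xi\to2c\,\xi_i\,\partial X^i,\qquad j_\xi\to2\xi_i\,\partial X^i\,dz .
 \label{bdry}
\end{equation}

Moving a BRST closed insertion changes a surface state by an exact term. So, up to a nonzero constant, $f\Lambda_\xi$ is cohomologous to the first expression in \eqref{bdry}. No exact massless state of degree zero contains $\partial X^i$. Hence $f\Lambda_\xi$ is exact precisely when $\xi$ is tangent to the branes, that is, when $\xi\in iso(q)\oplus so(q')$. In the same way, $f$ maps the class of the identity operator to a nonzero multiple of the unit matrix.

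The transposes of these two maps are the connecting maps for $0\to E_c\to E\to E_o\to0$. Together with \eqref{separate}, the long exact sequence gives $H^j(E)=0$ for $j\ne0,1$. It also shows that $H^1(E)$ is dual to $iso(q)\oplus so(q')\oplus su(N)=\fg$. The first two summands are the $SU(N)$ singlets.

\paragraph{Closed range.}
Outside ghost number zero the range has finite codimension in the kernel, and so is closed. At ghost number zero, suppose $s^{(0)}y_n\to x$. The range in $E_o$ is closed, so after subtracting a coboundary we may assume that $x\in E_c$. By the open mapping theorem and $H^{-1}(E_o)=0$, we can change the $y_n$ by coboundaries so that their open components tend to zero. Then $x$ is a limit of coboundaries in $E_c$, and hence is a coboundary. \qed

\medskip
Since $Q$ preserves the level, the components of $f$ which involve a massive level are null-homotopic. Therefore $E$ is isomorphic to the direct sum of a contractible complex and its part with $\ell\le1$, compatibly with $G$ and with translations. When taking tensor products we may discard the contractible summand, so that only bounded complexes occur.

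\section{Action of the Unbroken Symmetries}

We prove Lemma \ref{lie}. For $a\in H^{-1}(\cH)$, let $\rho(a)$ be the action on cohomology induced by the two-string products, and let $\sigma(a)$ be the ordinary action of the corresponding element of $\fg$. We use the BRST identity for forms on moduli space \cite{Z93,Z97}, by which homologous families of surfaces induce the same map on cohomology. The open string states form an ideal for the products, so $H^{-1}(\cH)$ also acts on $H(\cH_c)$ and on $H(\cH_o)$.

\paragraph{Closed strings.}
This case is the standard argument of \cite{WZ}. The product $[\Lambda_\xi,\,\cdot\,]$ is an integral over a twist angle. The corresponding circle of surfaces can be deformed into a fixed cylinder around which $\Lambda_\xi$ travels once. This gives $e^{-tL_0^+}\oint j_\xi$, and $e^{-tL_0^+}$ acts as the identity on cohomology. We normalize $\Lambda_\xi$ so that $\rho=\sigma$ on $H(\cH_c)$.

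The bracket of two $SU(N)$ singlets in $H^{-1}(\cH)$ is a singlet, and is therefore fixed by its closed string component. So it is the ordinary bracket of Killing vectors.

\paragraph{Open strings.}
For a constant matrix in $su(N)$, the three-string vertex gives the Chan--Paton commutator. For a tangent Killing vector the cocycle in $\cH$ is $(\Lambda_\xi,\lambda_\xi)$. Here $\lambda_\xi$ is the integral of $j_\xi$, on the surface which defines $f$, from the bulk puncture to the boundary.

The action of this cocycle on an open string state has two contributions. The disk vertex with one closed and two open legs gives a path of surfaces. The two open string products with $\lambda_\xi$ extend this path at both ends, until the bulk puncture reaches the two sides of the strip. Deform the extended path into one in which the strip is fixed and the puncture crosses it. The end points contribute nothing during the deformation, since both expressions in \eqref{bdry} vanish for tangent $\xi$.

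The result is the open string Noether charge. Thus $\rho(\xi)=\kappa\,\sigma(\xi)$ on $H(\cH_o)$, with a nonzero constant $\kappa$ independent of $\xi$. Both $\rho$ and $\sigma$ represent the Lie algebra of tangent Killing vectors, and $\sigma$ does not vanish on commutators. Hence $\kappa^2=\kappa$, so $\kappa=1$. The summand $su(N)$ comes from $H^{-1}(\cH_o)$, so this also shows that all remaining brackets in $H^{-1}(\cH)$ are those of $\fg$.

\paragraph{The coupled system.}
Let $\theta=\sigma-\rho$ on $H^0(\cH)$. By the two cases above, $\theta(a)$ takes values in the image of $H^0(\cH_o)$ and vanishes on that image. Hence $\theta(a)\theta(b)=0$. The products are invariant under the ordinary symmetries, so $[\sigma(a),\rho(b)]=\rho([a,b])$. Since $\sigma$ and $\rho$ are representations,
\begin{equation}
 0=[\theta(a),\theta(b)]=\sigma([a,b])-2\rho([a,b])+\rho([a,b])=\theta([a,b]).
\end{equation}
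As $[\fg,\fg]=\fg$, we conclude that $\theta=0$. \qed

\section{Closed Forms on the Branes}

We prove Lemma \ref{forms}. Consider bounded complexes $X$ of nuclear Fr\'echet spaces with compatible actions of $G$ and $P_\alpha$. Let $K(X)$ be the complex $\Lambda\otimes X$, with $d$ added to the differential of $X$. Then $H^m(V,\cP_r)$ is a direct summand of $H^m(K(M^{\hot r}))$.

We say that $X$ is \emph{assembled} from $X_1$ and $X_2$ if, after replacing complexes by quasi-isomorphic ones, there is an equivariant exact sequence $0\to X_1\to X\to X_2\to0$. We allow this to be iterated. Completed tensor products preserve exact sequences and quasi-isomorphisms. By the long exact sequences, every irreducible representation of $G$ in $H^m(K(M^{\hot r}))$ then occurs in some
\begin{equation}
 H^m\bigl(K(X_1\hot\cdots\hot X_r)\bigr),
 \label{pieces}
\end{equation}
where the $X_j$ are pieces from which $M$ is assembled.

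Call a piece \emph{free} if it has the form $\cS(\R^D)\otimes W$ with $D=26$ or $q$, has terms only in degrees $\ge-1$, has closed range, and has cohomology only in degrees $\ge0$. We assemble $M$ from free and finite-dimensional pieces.

\paragraph{The pieces.}
By Lemma \ref{free}, $M$ is assembled from $E$ and from $\fg^*$ placed in degree two. In turn $E$ is assembled from the tachyon and massless parts of $E_c$ and $E_o$. The tachyon parts are free.

For a massless part, let $E^{\rm pol}=\C[k]\otimes W$ be the complex with polynomial coefficients. Its differential is homogeneous if $k$ has weight $1$ and the $c$-ghost zero mode has weight $-1$. So its cohomology is the graded dual of that of the polynomial fields found in Appendix B. The BPZ pairing identifies
\begin{equation}
 C={\rm Hom}_{\C[k]}(E^{\rm pol},\C[k])
\end{equation}
with $E^{\rm pol}$ shifted up by one degree. Hence $H^j(C)=0$ unless $j=1,2,3$. The groups $H^2(C)$ and $H^3(C)$ are the finite-dimensional modules in \eqref{separate}, on which $k$ acts nilpotently.

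By Hilbert's syzygy theorem, $H^1(C)$ has a finite graded free resolution $C'$, which we place in degrees $\le1$. Since $C$ has no cohomology below degree one, there is a chain map $C'\to C$ inducing an isomorphism on $H^1$. By averaging, both can be chosen equivariant. The cone $Z$ of this map has cohomology $H^2(C)$ and $H^3(C)$ only.

Dualizing, $E^{\rm pol}$ is assembled from ${\rm Hom}(Z,\C[k])$ and $F={\rm Hom}(C',\C[k])$. For a finite-dimensional module $H$, the group ${\rm Ext}^j(H,\C[k])$ vanishes unless $j=D$, where it is $H^*\otimes\det$ \cite{Eis}. The first complex therefore has cohomology $H^j(C)^*\otimes\det$ in degree $D-j$, for $j=2,3$. The nonzero groups lie in positive degree, since $H^3(C)=0$ for the open string and $q\ge3$. By the long exact sequence, $F$ has cohomology only in degrees $\ge0$. Its terms lie in degrees $\ge-1$ by construction.

A power of $k^2$ annihilates the cohomology of each of these bounded free complexes, so a higher power is null-homotopic. By $(*)$, the same conclusions hold with Schwartz coefficients, and $F$ gives a free piece.

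The finite-dimensional pieces of $M$ are thus the following representations of $G$:
\begin{equation}
\begin{array}{c|cccc}
 \text{piece}&\fg^*&u(N)\otimes\det&\det&iso(26)\otimes\det\\ \hline
 \text{degree}&2&q-2&23&24
\end{array}
\label{table}
\end{equation}
Here $\det$ is $\mathsf R$-odd. The trace part of the second piece and the third piece are $\Omega$-odd, because they come from gauge parameters of the $U(1)$ field and of the two-form. Filtering by powers of $P$, we may assume that $P$ acts as zero on all four pieces.

\paragraph{Free pieces do not contribute.}
Suppose that $X_1$ in \eqref{pieces} is free, and let $Y$ be the product of the other factors. By the K\"unneth formula, $Y$ has cohomology only in degrees $\ge0$. Consider the term of $X_1$ of degree $j\ge-1$, and use the total momentum $P$ as a variable in place of its world-volume momentum. As in Step 1 of \S3.2, $d$ then has cohomology only in form degree $q$. What remains is $Y$ tensored with a fixed nuclear space and shifted up by $q+j$ degrees. Its cohomology lies in degrees $\ge q-1$. Since $X_1$ has finitely many terms, \eqref{pieces} vanishes for $m\le q-2$.

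\paragraph{The remaining invariants.}
For $m\le q-2$ it is therefore enough to list the $G_0$-invariants of total degree $m$ in tensor products of $\Lambda$ with the pieces \eqref{table}.

Suppose that only $\Lambda$ and $\fg^*$ occur. A factor $dx^\alpha$ has degree one and one world-volume index, while $\fg^*$ has degree two and at most two such indices. There are at most $m<q$ indices in all. An invariant cannot contain the $\epsilon$-tensor of $SO(q)$, and so it is $\mathsf R$-even. There is no invariant in degree one or two, since by \eqref{range} there is none in $\Lambda^1$, $\Lambda^2$ or $\fg^*$.

If the second piece occurs, it occurs alone and $m=q-2$. Its only invariant is the trace, which is odd under $\mathsf R$ and $\Omega$. The third piece requires $q\ge25$. Alone it has $m=q-2$ or $q-3$ and is odd under $\mathsf R$ and $\Omega$. For $q=26$ it can also be multiplied by one $dx^\alpha$, which gives no invariant. The fourth piece requires $q=26$, occurs alone, and contains no invariant. This proves both parts of Lemma \ref{forms}. \qed

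\end{document}
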